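# Almost isometries of Hilbert C\*-modules: sharp stability and the obstruction to extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solel proved that a surjective isometry between selfdual Hilbert modules extends to a Jordan \*-isomorphism of the linking von Neumann algebras. We prove that this theorem is stable at the optimal rate. A linear bijection $T$ with $\|T\|,\|T^{-1}\|\le 1+\varepsilon$ lies within $C\varepsilon$ of the restriction of such an isomorphism, where $C$ is an absolute constant. For arbitrary Hilbert C\*-modules the same holds in the biduals. The biduals cannot be removed, even when $\varepsilon=0$: Solel's C\*-algebraic extension theorem is false as stated, and we determine exactly when its conclusion holds.

## 1. Introduction

Scalars are complex. Unless stated otherwise, Hilbert modules are full right modules. A Hilbert $A$-module $X$ is a corner of its linking algebra
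$$L(X)=\begin{pmatrix}\mathbb K(X)&X\\ \bar X&A\end{pmatrix},$$
in which $xy^*w=x\langle y,w\rangle$.

A *W\*-module* is a selfdual, weak\*-full module over a von Neumann algebra. Its linking von Neumann algebra $L_w(X)$ has $\mathbb B(X)$ in place of $\mathbb K(X)$.

An *$\varepsilon$-isometry* is a linear bijection $T$ with $\|T\|,\|T^{-1}\|\le1+\varepsilon$. No condition on matrix norms is imposed.

### Known results

Solel [S, Theorem 2.1] proved that a surjective linear isometry of W\*-modules extends to a map $L_w(X)\to L_w(Y)$ that is the direct sum of a \*-isomorphism and a \*-anti-isomorphism. His main theorem [S, Theorem 3.2] asserts that a surjective linear isometry of Hilbert C\*-modules extends to a surjective isometry $L(X)\to L(Y)$. He also showed that surjective 2-isometries are complete isometries, a result he credits to Hamana as well. Later work on exact isometries includes [HW] and the theory of universal ternary rings of operators [BFT, BT].

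The stability results I know of concern algebras.

* Ricard and Roydor [RR] proved that von Neumann algebras and separable nuclear C\*-algebras are rigid for the *completely bounded* Banach–Mazur distance. For von Neumann algebras, they approximate a map of cb-distortion $1+\varepsilon$ by a complete isometry, with cb-error $O(\sqrt\varepsilon)$.
* Roydor [R] proved rigidity of von Neumann algebras for the ordinary Banach–Mazur distance, under vanishing hypotheses on Hochschild cohomology. That vanishing has since been proved in general [O1]. I therefore do not claim qualitative rigidity of von Neumann algebras as new.

### New results

Below, $\varepsilon_0>0$ and $C<\infty$ are absolute constants, and $0\le\varepsilon\le\varepsilon_0$.

**Theorem A.** *Let $T:X\to Y$ be an $\varepsilon$-isometry of W\*-modules. There is a map $J:L_w(X)\to L_w(Y)$, the direct sum of a \*-isomorphism and a \*-anti-isomorphism, which takes $X$ onto $Y$ and the diagonal onto the diagonal, and satisfies*
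$$\|J|_X-T\|\le C\varepsilon .$$
*Moreover, $T$ extends to a $C\varepsilon$-isometry $L_w(X)\to L_w(Y)$.*

The case $\varepsilon=0$ is Solel's Theorem 2.1. The rate is optimal: if $\max(\|T\|,\|T^{-1}\|)=1+\varepsilon$, then every isometry is at distance at least $\varepsilon/(1+\varepsilon)$ from $T$.

For a Hilbert C\*-module $X$ over $A$, identify the spectrum of $L(X)$ with $\hat A$. An open set $W\subset\hat A$ determines a closed ideal $L_W$ of $L(X)$, with central support projection $z_W\in L(X)^{**}$. The set
$$U=\{\pi:\dim\pi(X)>1\}$$
is open. A *twist* is a relatively clopen subset $V$ of $U$. We show in Section 7 that
$$[x,y,w]_V=(1-z_V)\,xy^*w+z_V\,wy^*x$$
is the ternary product of a Hilbert C\*-module $X_V$ with the same underlying Banach space as $X$.

**Theorem B.** *Let $T:X\to Y$ be an $\varepsilon$-isometry of Hilbert C\*-modules. There is a unique twist $V=V(T)$ for which there exists a Jordan \*-isomorphism $J:L(X)^{**}\to L(Y)^{**}$ such that*

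* *$J$ is multiplicative on $(1-z_V)L(X)^{**}$ and anti-multiplicative on $z_VL(X)^{**}$;*
* *$J(X^{**})=Y^{**}$ and $\|J|_{X^{**}}-T^{**}\|\le C\varepsilon$.*

**Theorem C.** *Let $T:X\to Y$ be a surjective linear isometry and put $V=V(T)$. Then $T$ extends to a \*-isomorphism $L(X_V)\to L(Y)$, and every twist arises from some such $T$. The following are equivalent.*

1. *$T$ extends to a surjective linear isometry $L(X)\to L(Y)$.*
2. *$T$ extends to a Jordan \*-isomorphism $L(X)\to L(Y)$ preserving the diagonal.*
3. *$V=W\cap U$ for some clopen set $W\subset\hat A$.*

Thus the conclusion of [S, Theorem 3.2] holds whenever $U=\hat A$. It fails in general: in Example 1, two isometric modules have linking algebras that are not isometric at all. Example 2 shows that for $\varepsilon>0$ the biduals in Theorem B are needed even when $U=\hat A$.

**Corollary D.**

1. *An $\varepsilon$-isometry from a W\*-module onto any Hilbert C\*-module is within $C\varepsilon$ of a surjective isometry.*
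2. *If $\mathrm{id}_{M_2}\otimes T$ is an $\varepsilon$-isometry, then $V(T)=\emptyset$. If moreover $X$ and $Y$ are W\*-modules, then $\|T-S\|\le C\varepsilon$ for some surjective complete isometry $S$.*
3. *A C\*-algebra whose ordinary Banach–Mazur distance from a separable nuclear C\*-algebra is less than $1+\varepsilon_0$ is Jordan \*-isomorphic to it.*

### Results used

Apart from standard operator algebra theory, the proofs of Theorems A–C use two results.

**(I)** [O1] For every von Neumann algebra $A$, the bounded Hochschild cohomology groups $H^2(A,A)$ and $H^3(A,A)$ vanish.

**(II)** [O2, universal hyperreflexivity] There is an absolute constant $K$ such that, for every von Neumann algebra $P\subset B(H)$ and every $t\in B(H)$,
$$\operatorname{dist}(t,P')\le K\sup\{\|ta-at\|:a\in P,\ \|a\|\le1\}.$$

Both come from 2026 preprints. For injective algebras both are classical [SS, Ch]. Hence the preprints are not needed for Theorem A over injective algebras, for Theorem B over nuclear algebras, or for Corollary D(3). They are also not needed when $\varepsilon=0$, so Theorem C and the examples are independent of them.

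## 2. Preliminaries

All constants implicit in $O(\cdot)$ are absolute, and $\varepsilon_0$ will be decreased finitely many times. We write $u\approx v$ if $\|u-v\|=O(\varepsilon)$, uniformly as the variables range over unit balls. By the Neumann series, a linear map within $O(\varepsilon)$ of an $O(\varepsilon)$-isometry is again an $O(\varepsilon)$-isometry, and the two inverses differ by $O(\varepsilon)$.

We use the following standard facts [BLM, Chapter 8].

* Hilbert C\*-modules are the same as *ternary rings of operators* (TROs), that is, closed spaces of operators stable under $xy^*w$.
* W\*-modules are the corners $pM(1-p)$ of von Neumann algebras $M=L_w(X)$, where $p$ and $1-p$ have central support $1$.
* $X^{**}$ is a W\*-module, and $L_w(X^{**})=L(X)^{**}$.
* A *ternary isomorphism*, meaning a linear bijection preserving $xy^*w$, extends to a corner-preserving \*-isomorphism of the linking algebras. For W\*-modules it extends to the linking von Neumann algebras.

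The opposite TRO $X^{op}$ has the product $(x,y,w)\mapsto wy^*x$. Applying the last fact to $X^{op}$ shows that a ternary anti-isomorphism extends to a \*-anti-isomorphism exchanging the diagonal corners.

Call $S:X\to Y$ *split* if it is the direct sum of a ternary isomorphism $X_+\to Y_+$ and a ternary anti-isomorphism $X_-\to Y_-$. Here $X=X_+\oplus X_-$ with $X_+^*X_-=0$ and $X_+X_-^*=0$, and likewise for $Y$. Such decompositions correspond to direct sum decompositions of the linking algebras.

Consequently, a split map is isometric and extends to the direct sum of a \*-isomorphism and a \*-anti-isomorphism of the linking algebras, preserving the diagonal. Inverses of split maps are split. So are compositions, because any two decompositions have a common refinement.

Finally, (I) holds with a uniform constant.

**(I′)** *There is an absolute constant $K$ such that every bounded $k$-cocycle $c:A^k\to A$, $k=2,3$, on a von Neumann algebra equals $\partial b$ with $\|b\|\le K\|c\|$.*

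Otherwise, for one of the two values of $k$, there are norm-one cocycles $c_n$ on algebras $A_n$ with no primitive of norm at most $n$. The cocycle $(c_n)$ on $\prod A_n$ has a bounded primitive $b$. Restricting $b$ to $A_n$ and taking its $n$-th coordinate gives a primitive of $c_n$ of norm at most $\|b\|$, a contradiction. This argument also works within the class of injective algebras.

## 3. A linear estimate for the triple product

Put $\{x,y,w\}=\frac12(xy^*w+wy^*x)$ and
$$\Delta(T)=\sup_{\|x\|,\|y\|,\|w\|\le1}\|T\{x,y,w\}-\{Tx,Ty,Tw\}\|.$$
Harris [H2] proved that surjective isometries have $\Delta(T)=0$. We make his holomorphic method quantitative using Cartan's iteration argument; compare [H1].

**Proposition 1.** *Let $T:X\to Y$ be a linear bijection of TROs with $\|T\|\le1$ and $\|T^{-1}\|\le1+\varepsilon$. Then $\Delta(T)\le120\varepsilon$. Hence, by rescaling, $\Delta(T)=O(\varepsilon)$ for every $\varepsilon$-isometry.*

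*Proof.* Write $\Delta=\Delta(T)\le2$. We may assume $0<\varepsilon\le1/60$. For $a\in X$ with $\|a\|<1$, put
$$\beta_ax=(1-aa^*)^{1/2}x(1-a^*a)^{1/2},\qquad g_a(x)=a+\beta_a\big(x(1+a^*x)^{-1}\big).$$
By [H2, Theorem 2], $g_a$ is a biholomorphic map of the open unit ball of $X$ onto itself, with inverse $g_{-a}$, and
$$\|g_a(x)\|\le\frac{\|a\|+\|x\|}{1+\|a\|\|x\|}.$$
In particular, $1-\|g_a(x)\|\ge\frac35(1-\|x\|)$ when $\|a\|\le\frac14$.

Fix $a$ with $\|a\|\le\frac14$ and put $b=Ta$. The map $f=g_{-b}\circ T\circ g_a$ sends the open unit ball into the open unit ball and fixes $0$. Write its Taylor series as $f(x)=Rx+Q(x)+\cdots$, with $R$ linear and $Q$ quadratic. Cauchy's estimate gives $\|R\|\le1$.

*Step 1: $Q$ is small.* Put $r=1-\frac53\varepsilon$. If $\|y\|<r$, then $\|g_b(y)\|<1-\varepsilon$, so $\|T^{-1}g_b(y)\|<1$. Thus the local inverse $g_{-a}\circ T^{-1}\circ g_b$ of $f$ maps the ball of radius $r$ into the unit ball. Hence $\|R^{-1}\|\le1/r$.

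It follows that $h=rR^{-1}f$ maps the open unit ball of $X$ into itself. By induction, its $n$-th iterate has Taylor series
$$r^nx+\frac{r^n(1-r^n)}{1-r}\,R^{-1}Q(x)+\cdots .$$
By Cauchy's estimate, the quadratic term has norm at most $1$. Choosing $n$ with $r^n\in[\frac13,\frac23]$ gives
$$\|Q\|\le\|R^{-1}Q\|\le\tfrac92(1-r)=\tfrac{15}2\varepsilon. \tag{1}$$

Comparing terms of degrees one and two in $g_b\circ f=T\circ g_a$ gives
$$\beta_bR=T\beta_a,\qquad Q(x)=(Rx)b^*(Rx)-R(xa^*x). \tag{2}$$

*Step 2: $R$ is close to $T$.* We have $\beta_a=(1-N_a)^{1/2}$, where
$$N_ax=2\{a,a,x\}-\{a,\{a,x,a\},a\}.$$
Both $\|N_a\|$ and $\|N_b\|$ are at most $s=\frac{33}{256}$, and $\|TN_a-N_bT\|\le2(4^{-2}+4^{-4})\Delta$. Telescoping in the binomial series gives
$$\|T\beta_a-\beta_bT\|\le\frac{\|TN_a-N_bT\|}{2\sqrt{1-s}}.$$
Since $\|\beta_b^{-1}\|\le\frac{16}{15}$, the first identity in (2) yields
$$\|R-T\|\le\frac{17}{15\sqrt{223}}\,\Delta\le\frac\Delta{12}. \tag{3}$$

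*Step 3.* By (1), (2) and (3), for $\|x\|\le1$,
$$\|T(xa^*x)-(Tx)(Ta)^*(Tx)\|\le\tfrac{15}2\varepsilon+\tfrac34\cdot\tfrac\Delta{12}.$$
Rescaling $a$ to the unit ball costs a factor $4$, and polarizing in $x$ costs a factor $2$. Therefore $\Delta\le60\varepsilon+\Delta/2$. ∎

## 4. Von Neumann algebras

The first part of the next proof is an approximate form of Herstein's argument [He, Br]; see [IT] for an earlier quantitative use of it. The last part is the iteration of Johnson [J] and Raeburn–Taylor [RT].

**Proposition 2.** *Let $\phi:A\to B$ be an $\varepsilon$-isometry of von Neumann algebras with $\|\phi(1)-1\|\le\varepsilon$. There are a Jordan \*-isomorphism $\theta\approx\phi$ and a central projection $z\in B$ such that $(1-z)\theta$ is multiplicative, $z\theta$ is anti-multiplicative, and $zB$ has no abelian summand.*

*Proof.* By Proposition 1, $\phi(a^*)=\phi\{1,a,1\}\approx\phi(a)^*$. Replacing $\phi$ by $a\mapsto\frac12(\phi(a)+\phi(a^*)^*)$, we may assume that $\phi$ preserves adjoints. Write $\tilde a=\phi(a)$. Proposition 1 gives
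$$\phi(axb+bxa)\approx\tilde a\tilde x\tilde b+\tilde b\tilde x\tilde a,\qquad \phi(ab+ba)\approx\tilde a\tilde b+\tilde b\tilde a. \tag{4}$$
Put $\mu_+(a,b)=\phi(ab)-\tilde a\tilde b$ and $\mu_-(a,b)=\phi(ab)-\tilde b\tilde a$.

*Step 1: a dichotomy.* Apply (4) to both sides of
$$a(bxb)a+b(axa)b=(ab)x(ba)+(ba)x(ab),$$
and substitute $\phi(ba)\approx\tilde a\tilde b+\tilde b\tilde a-\phi(ab)$. This gives
$$\mu_+(a,b)\,y\,\mu_-(a,b)+\mu_-(a,b)\,y\,\mu_+(a,b)\approx0\qquad(y\in B). \tag{5}$$

Let $\pi$ be an irreducible representation of $B$ on $H$, and put $m_\pm(\pi)=\|\pi\circ\mu_\pm\|$. By Kaplansky density, the image of (5) under $\pi$ holds for all contractions $y\in B(H)$. Taking the rank-one operator $y=\xi\eta^*$ shows that the functions
$$F_\pm(a,b,\xi,\eta)=\eta^*\pi(\mu_\pm(a,b))\xi$$
satisfy $|F_+F_-|=O(\varepsilon)$ on the product of the four unit balls.

Restrict $F_\pm$ to a segment joining a near-maximizer of $|F_+|$ to a near-maximizer of $|F_-|$. The restrictions are polynomials of degree at most four on $[0,1]$. By compactness, there is an absolute $c$ such that $\|P_1\|_\infty\|P_2\|_\infty\le c\|P_1P_2\|_\infty$ for all such polynomials. Hence
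$$m_+(\pi)\,m_-(\pi)=O(\varepsilon).$$

Suppose $\dim H>1$. Since $\mu_-(a,b)-\mu_+(a,b)=[\tilde a,\tilde b]$, Kaplansky density gives $m_+(\pi)+m_-(\pi)\ge\frac12$. So one of the two numbers is at least $\frac14$, and the other is $O(\varepsilon)$, hence less than $\frac18$.

Write $B=B_0\oplus B_1$, where $B_0$ is abelian and $B_1$ has no abelian summand. Then $B_1$ has no characters. The functions $m_\pm$ are lower semicontinuous, so $\{m_+>\frac18\}$ and $\{m_->\frac18\}$ partition the spectrum of $B_1$ into two open sets. This partition gives a central projection $z\in B_1$ with
$$z\mu_-\approx0,\qquad (1_{B_1}-z)\mu_+\approx0.$$

*Step 2: the abelian summand.* Let $\chi$ be a character of $B$. With $a\circ b=ab+ba$, we have $[a,[a,x]]=a\circ(a\circ x)-4axa$. So (4) gives $\chi\phi([a,[a,x]])\approx0$.

For a projection $e$ we have $[e,x]=[e,[e,[e,x]]]$, and therefore $\chi\phi([e,x])\approx0$. Positive contractions lie in the closed convex hull of the projections, so $\chi\phi([a,b])\approx0$. With (4), this gives $\chi\circ\mu_+\approx0$. Thus $(1-z)\mu_+\approx0$.

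Replacing $B$ by $(1-z)B\oplus(zB)^{op}$, we may assume $\mu_+\approx0$. It remains to approximate $\phi$ by a \*-isomorphism.

*Step 3: iteration.* Put $d(a,b)=\phi^{-1}(\tilde a\tilde b)-ab$ and $\delta=\|d\|=O(\varepsilon)$. Associativity of the product $ab+d(a,b)$ says that
$$\partial d(a,b,c)=d(d(a,b),c)-d(a,d(b,c)).$$
So $\|\partial d\|\le2\delta^2$. By (I′) in degree three, there is $d_1$ with $\partial d_1=\partial d$ and $\|d_1\|=O(\delta^2)$. By (I′) in degree two, applied to $d-d_1$, there is $h:A\to A$ with
$$\|h\|=O(\delta),\qquad\|d-\partial h\|=O(\delta^2).$$
Here $\partial h(a,b)=ah(b)-h(ab)+h(a)b$. Since $d(b^*,a^*)^*=d(a,b)$, these estimates persist when $h$ is averaged with $a\mapsto h(a^*)^*$. So we may assume that $h$ preserves adjoints.

The map $\phi\circ(1-h)$ is an adjoint-preserving bijection. Its defect, defined in the same way as $d$, is
$$(1-h)^{-1}\big(d-\partial h+O(\delta^2)\big)=O(\delta^2).$$
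For small $\varepsilon$, repeating this step at least halves the defect each time. The successive corrections have total norm $O(\varepsilon)$, so the maps converge to a \*-isomorphism $\theta\approx\phi$. ∎

## 5. Almost module maps

The next estimate is independent of the number of generators of the modules. This is what allows us to pass from algebras to arbitrary corners.

**Proposition 3.** *Let $E,F$ be selfdual, not necessarily full, Hilbert modules over a von Neumann algebra $A$. Suppose that $T:E\to F$ is bounded and linear, and that*
$$\|T(\xi a)-T(\xi)a\|\le\delta\|\xi\|\|a\|\qquad(\xi\in E,\ a\in A).$$
*Then there is a bounded module map $S:E\to F$ with $\|T-S\|=O(\delta)$.*

*Proof.* In the von Neumann algebra $M=\mathbb B(E\oplus F\oplus A)$, write $A=qMq$, $E=p_EMq$ and $F=p_FMq$. A perturbation of $T$ of size $O(\delta)$ satisfies the hypothesis with constant $O(\delta)$. We make two such perturbations and keep the names $T$ and $\delta$.

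*Step 1: modularity over a masa.* Fix a maximal abelian \*-subalgebra $\mathcal D\subset A$. The maps $T(\,\cdot\,u)u^*$, for $u$ unitary in $\mathcal D$, are within $\delta$ of $T$. By the Markov–Kakutani theorem, their point-weak\* closed convex hull contains a $\mathcal D$-module map. So we may assume that $T$ is a $\mathcal D$-module map.

*Step 2: normality.* The projection $\rho\mapsto\rho^{\rm n}$ of $M^*$ onto $M_*$ is contractive and commutes with left and right multiplications. For $\omega\in F_*$, put $\rho_\omega(m)=\omega(T(p_Emq))$. Define $T^{\rm n}:E\to F$ by $\omega(T^{\rm n}\xi)=\rho_\omega^{\rm n}(\xi)$. This is a normal $\mathcal D$-module map.

For $\xi\in E$, the functional
$$m\longmapsto\rho_\omega(\xi m)-\omega(T(\xi)\,qmq)$$
has norm at most $\delta\|\omega\|\|\xi\|$, and its second term is normal. Evaluating its normal part at $1$ gives $\|T^{\rm n}-T\|\le\delta$. So we may also assume that $T$ is normal.

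The centre of $A$ lies in $\mathcal D$, so $T$ respects central decompositions. Since our bounds are uniform, it suffices to treat two cases: $A$ is properly infinite, or $A$ has a faithful normal tracial state.

*Step 3: the properly infinite case.* Given a finite set $G=\{\xi_1,\dots,\xi_n\}\subset E$, choose isometries $s_1,\dots,s_n\in A$ with orthogonal ranges. Let $v\in E$ be the partial isometry in the polar decomposition of $\eta=\sum\xi_is_i^*$. Then $\xi_i=\eta s_i=v(v^*\xi_i)$.

The module map $S_G(\xi)=T(v)v^*\xi$ has norm at most $\|T\|$, and $\|S_G\xi_i-T\xi_i\|\le\delta\|\xi_i\|$. A point-weak\* cluster point of the net $(S_G)$ is a module map within $\delta$ of $T$.

*Step 4: the tracial case.* Let $\tau$ be a faithful normal tracial state and put $\|\xi\|_2=\tau(\xi^*\xi)^{1/2}$.

**Claim.** Every bounded normal $\mathcal D$-module map $\psi$ between selfdual $A$-modules satisfies $\|\psi(\xi)\|_2\le\|\psi\|\|\xi\|_2$.

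To prove this, put $h=\xi^*\xi$. For a finite partition $(e_j)$ of $1$ into nonzero projections of $\mathcal D$, put $\lambda_j=\tau(he_j)/\tau(e_j)$. As the partition is refined, both $\sum e_jhe_j$ and $\sum\lambda_je_j$ converge in $\|\cdot\|_2$ to the conditional expectation of $h$ onto $\mathcal D$. For the first net this uses $\mathcal D'\cap A=\mathcal D$. Given $\gamma>0$, choose a partition with
$$\Big\|\sum_j(e_jhe_j-\lambda_je_j)\Big\|_2\le\gamma^2.$$
Let $g_j$ be the spectral projection of $e_jhe_j$ in $e_jAe_j$ for $[0,\lambda_j+\gamma]$, and put $g=\sum g_j$. Then $\tau(1-g)\le\gamma^2$ and $\|\xi g_j\|^2\le\lambda_j+\gamma$. Hence
$$\|\psi(\xi g)\|_2^2=\sum_j\|\psi(\xi g_j)e_j\|_2^2\le\|\psi\|^2\sum_j(\lambda_j+\gamma)\tau(e_j)=\|\psi\|^2(\|\xi\|_2^2+\gamma).$$
As $\gamma\to0$, we have $\psi(\xi g)\to\psi(\xi)$ weak\*. The claim follows because $\|\cdot\|_2$ is weak\* lower semicontinuous.

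By the claim, $T$ extends to a bounded operator $t:L^2(E)\to L^2(F)$ between the Hilbert space completions. Applying the claim to $\psi_\xi(a)=T(\xi a)-T(\xi)a$ gives
$$\|\psi_\xi(a)\|_2\le\delta\|\xi\|\|a\|_2. \tag{6}$$
If $\xi=v|\xi|$ is the polar decomposition, then $\psi_\xi(a)=\psi_v(|\xi|a)-\psi_v(|\xi|)a$. So (6), applied to $v$, also gives
$$\|T(\xi a)-T(\xi)a\|_2\le2\delta\|\xi\|_2\|a\|.$$

Apply (II) to the right action of $A$ on $L^2(E)\oplus L^2(F)$, and compress to the relevant corner. We obtain an operator $S:L^2(E)\to L^2(F)$ that intertwines the right actions and satisfies $\|t-S\|\le2K\delta$.

By selfduality, $F$ consists exactly of those $\zeta\in L^2(F)$ for which $\sup\{\|\zeta a\|_2:a\in A,\ \|a\|_2\le1\}$ is finite, and this supremum equals $\|\zeta\|$. Thus $S$ restricts to a bounded module map $E\to F$. Finally, by (6),
$$\|(T\xi-S\xi)a\|_2\le\|(t-S)(\xi a)\|_2+\|\psi_\xi(a)\|_2\le(2K+1)\delta\|\xi\|\|a\|_2.$$
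So $\|T\xi-S\xi\|\le(2K+1)\delta\|\xi\|$. ∎

## 6. Proof of Theorem A

We show that there is a split map $S\approx T$.

For a partial isometry $e\in X$, define the Peirce projections
$$P_2(e)x=ee^*xe^*e=\{e,\{e,x,e\},e\},$$
$$P_0(e)x=(1-ee^*)x(1-e^*e)=x-2\{e,e,x\}+P_2(e)x,$$
and $P_1(e)=1-P_0(e)-P_2(e)$. Call $e$ *maximal* if $P_0(e)=0$. Write $X=pM(1-p)$. The comparison theorem for $p$ and $1-p$ provides a maximal $e\in X$.

*Step 1: a maximal partial isometry near $Te$.* By Proposition 1, $y=Te$ satisfies $yy^*y\approx y$. So the spectrum of $|y|$ lies within $O(\varepsilon)$ of $\{0,1\}$, and there is a partial isometry $f\in Y$ with $f\approx Te$. Proposition 1 now gives
$$TP_k(e)\approx P_k(f)T\qquad(k=0,1,2). \tag{7}$$
In particular, the idempotent $P_0(f)$ has norm less than $1$. Hence $f$ is maximal.

*Step 2: a normal form.* By maximality, $p-ee^*$ and $1-p-e^*e$ have orthogonal central supports. So $X$ is the direct sum of two central summands, with $xe^*e=x$ on the first and $ee^*x=x$ on the second. Replace the second summand by its opposite, and do the same for $Y$ and $f$. These replacements are split maps, so they do not affect what we have to prove.

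Now $xe^*e=x$ throughout $X$, and $yf^*f=y$ throughout $Y$. The coefficient von Neumann algebras are $A=e^*X$ and $B=f^*Y$, and
$$X=eA\oplus E,\qquad Y=fB\oplus F,$$
where $E=\{\xi\in X:e^*\xi=0\}$ and $F=\{\eta\in Y:f^*\eta=0\}$ are selfdual. The coordinate projections are $P_2$ and $P_1$.

By (7), we may replace $T$ by $\sum_{k=1,2}P_k(f)TP_k(e)$. Then
$$T(ea+\xi)=f\phi(a)+R\xi,$$
where $\phi:A\to B$ and $R:E\to F$ are $O(\varepsilon)$-isometries and $\phi(1)\approx1$. Take $\theta$ and $z$ from Proposition 2, and replace $\phi$ by $\theta$. The resulting map is still an $O(\varepsilon)$-isometry. Since $\xi a=2\{\xi,e,ea\}$, Proposition 1 gives
$$R(\xi a)\approx R(\xi)\theta(a). \tag{8}$$

*Step 3: $Fz=0$.* By (8), $R(\xi)\theta(ab)\approx R(\xi)\theta(a)\theta(b)$. Since $z\theta$ is anti-multiplicative,
$$\eta[c,d]\approx0\qquad(\eta\in F,\ c,d\in zB). \tag{9}$$
Suppose that $Fz\ne0$. Then $Fz$ contains a nonzero partial isometry $v$. Since $zB$ has no abelian summand, some projection $g\le v^*v$ is not central. Choose a nonzero partial isometry $c\in gB(1-g)$. Then $\eta=vcc^*$ has norm one and $\eta[c,c^*]=\eta$. This contradicts (9).

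*Step 4: correcting $R$.* By Step 3, $F$ is a selfdual Hilbert $A$-module under
$$\eta\cdot a=\eta\theta(a),\qquad\langle\eta,\eta'\rangle=\theta^{-1}(\eta^*\eta').$$
By (8) and Proposition 3, there is a module map $R_1\approx R$. It is an $O(\varepsilon)$-isometry, and it is adjointable by selfduality. Hence $|R_1|\approx1$, and $\Gamma=R_1|R_1|^{-1}$ is a unitary module map with $\Gamma\approx R$. Define
$$S(ea+\xi)=f\theta(a)+\Gamma\xi.$$
Then $S\approx T$.

Put $z'=\theta^{-1}(z)$. Since $\Gamma(Ez')=Fz=0$, we have $Ez'=0$. On $X(1-z')$, the map $S$ preserves the module action and the inner product via a \*-isomorphism. So it is a ternary isomorphism onto $Y(1-z)$. On $Xz'=eAz'$, it is a ternary anti-isomorphism onto $Yz=fBz$. Thus $S$ is split.

Return to the original $X$, $Y$ and $T$, and let $J$ be the extension of $S$ described in Section 2. It has the required properties. The map
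$$m\longmapsto J(m)+(T-S)\big(pm(1-p)\big)$$
is an $O(\varepsilon)$-isometry extending $T$. ∎

## 7. Proofs of Theorems B and C

Write $L=L(X)$ and $c(x,y,w)=xy^*w-wy^*x$ for $x,y,w\in X$.

Let $\pi$ be an irreducible representation of $L$. By Kaplansky density, the image of the unit ball of $X$ is strong\*-dense in the unit ball of some nonzero space $B(H,H')$. If this space is one-dimensional, then $\pi\circ c=0$. Otherwise, approximating matrix units shows:
$$\text{for }\pi\in U\text{ there are contractions }x,y,w\in X\text{ with }\|\pi(c(x,y,w))\|>\tfrac12. \tag{10}$$
Thus $U$ is open, and $L_U$ is the closed ideal generated by the values of $c$.

If $V$ is a twist, then $L_U=L_V\oplus L_{U\setminus V}$. Hence $z_Vc(x,y,w)\in L\cap X^{**}=X$, and
$$[x,y,w]_V=xy^*w-z_Vc(x,y,w)\in X.$$
So $X$ is a closed sub-TRO of $(1-z_V)X^{**}\oplus(z_VX^{**})^{op}$. This TRO is $X_V$.

For twists $V$ and $V'$, applying (10) to a point of their symmetric difference shows:
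$$\text{if }\|[x,y,w]_V-[x,y,w]_{V'}\|\le\tfrac12\text{ for all contractions, then }V=V'. \tag{11}$$

**Proof of Theorem B.** Section 6 gives a split map $S:X^{**}\to Y^{**}$ with $S\approx T^{**}$. Let $z_-\in L^{**}$ be the central projection on which $S$ reverses the product. By separate weak\* continuity, $c$ vanishes on $(1-z_U)X^{**}$. So we may assume $z_-\le z_U$. Put $z_+=z_U-z_-$. We must show that $z_-=z_V$ for a twist $V$.

For contractions $x,y,w\in X$,
$$z_-c(x,y,w)=xy^*w-S^{-1}\big(Sx(Sy)^*Sw\big)\approx xy^*w-T^{-1}\big(Tx(Ty)^*Tw\big).$$
The last expression lies in $X$. Hence both $z_-c(x,y,w)$ and $z_+c(x,y,w)$ are at distance less than $\frac14$ from $X$.

Consider the orthogonal closed ideals $I_\pm=L\cap z_\pm L^{**}\subset L_U$. Let $\pi\in U$. Its normal extension sends $z_\sigma$ to $1$ for exactly one sign $\sigma$. Choose $x,y,w$ as in (10), and choose $a\in X$ with $\|a-z_\sigma c(x,y,w)\|<\frac14$. Then
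$$\|(1-z_\sigma)a\|<\tfrac14<\|\pi(a)\|.$$
So $(|a|-\frac14)_+$ lies in $I_\sigma$ and is not annihilated by $\pi$. It follows that $I_+\oplus I_-=L_U$.

The support projections of $I_\pm$ are dominated by $z_\pm$ and sum to $z_U$, so they equal $z_\pm$. Thus the spectrum $V$ of $I_-$ is a twist with $z_V=z_-$. The extension $J$ of $S$ has the required properties.

Any pair $(V,J)$ as in the theorem satisfies
$$T[x,y,w]_V\approx Tx(Ty)^*Tw. \tag{12}$$
So $V$ is unique by (11), after decreasing $\varepsilon_0$. ∎

**Proof of Theorem C.** When $\varepsilon=0$, (12) says that $T:X_V\to Y$ is a ternary isomorphism. It therefore extends to a \*-isomorphism $L(X_V)\to L(Y)$. Conversely, for any twist $V$, the identity map $X\to X_V$ is an isometry, and its twist is $V$ by (11).

(3)⇒(2). The projection $z_W$ is a multiplier of $L$, and $z_Wc=z_Vc$. So $X_V=(1-z_W)X\oplus(z_WX)^{op}$. Hence $T$ is split, and Section 2 gives the extension.

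(2)⇒(1). Jordan \*-isomorphisms are isometric.

(1)⇒(3). Let $\Lambda:L\to L(Y)$ be a surjective linear isometry extending $T$. The C\*-algebra $L$ is generated by $X$, whose elements have square zero. So $L$ has no characters. When $L$ is regarded as a module over itself, its twists are therefore the clopen subsets of its whole spectrum $\hat A$. The first part of the theorem, applied to $\Lambda$, gives a clopen set $W\subset\hat A$ with
$$\Lambda\big((1-z_W)ab^*d+z_Wdb^*a\big)=\Lambda a\,(\Lambda b)^*\Lambda d\qquad(a,b,d\in L).$$
Restricting to $X$ gives $[\,\cdot,\cdot,\cdot\,]_{W\cap U}=[\,\cdot,\cdot,\cdot\,]_V$. By (11), $V=W\cap U$. ∎

## 8. The biduals are necessary

### Example 1: a counterexample to [S, Theorem 3.2]

Let $D$ be a nonzero simple nonunital C\*-algebra, for instance the compact operators on $\ell^2$. Form the unitizations
$$A=(D\oplus D)^\sim,\qquad B=(D\oplus D^{op})^\sim.$$
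Let $X=A$ and $Y=B$, as modules over themselves. The identity map $T:X\to Y$ is isometric, because in both algebras $\|\lambda+(a,b)\|=\max(\|\lambda+a\|,\|\lambda+b\|)$.

Here $U=\hat D\sqcup\hat D$, and $V(T)$ is the second copy of $\hat D$. The algebra $A$ has no nontrivial central projections, so $\hat A$ is connected. By Theorem C, *$T$ does not extend to a surjective isometry $L(X)\to L(Y)$.*

The gap in [S] is the assertion that the isomorphism of the biduals maps $L(X)$ onto $L(Y)$. That isomorphism sends $xy^*$ to
$$z\,Tx(Ty)^*+(1-z)(Ty)^*Tx$$
for a central projection $z\in L(Y)^{**}$, and this element need not lie in $L(Y)$.

For a suitable $D$, the linking algebras are not isometric by any map. Connes [Co] constructed a type III factor $N$ with separable predual such that $N\not\cong N^{op}$. Take $D=N\otimes_{\min}K(\ell^2)$. This algebra is simple, and all its nonzero unital corners are isomorphic to $N$. Hence $D\not\cong D^{op}$.

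Suppose that $\Lambda:M_2(A)\to M_2(B)$ is a surjective linear isometry. Its twist is a clopen subset of a connected spectrum, so $\Lambda$ is a ternary isomorphism or a ternary anti-isomorphism. Then $\Lambda(1)^*\Lambda$ is a \*-isomorphism or a \*-anti-isomorphism. This is impossible: the two minimal closed ideals of $M_2(A)$ are isomorphic to each other, whereas those of $M_2(B)$ are isomorphic to $D$ and $D^{op}$.

### Example 2: instability over a fixed separable AF algebra

Let $\mathcal K=K(\ell^2)$ and $A=\mathbb C1+\mathcal K$. For $n\ge2$, consider the Hilbert $A$-modules
$$X_n=A^n,\qquad Y_n=A^n\oplus\mathcal K.$$
*Their Banach–Mazur distance is $1+O(n^{-1/2})$ as $n\to\infty$. Yet they are not isometric, and there is no $\varepsilon_0$-isometry $L(X_n)\to L(Y_n)$.*

Represent $A$ irreducibly on $H=\mathbb C^n\otimes\ell^2$. Put $G=\mathbb C^n\otimes H$ and $v_\lambda h=\lambda\otimes h$ for $\lambda\in\mathbb C^n$. Let $H'$ be another copy of $H$, and let $\iota:G\to G\oplus H'$ be the inclusion. Then
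$$X_n=\{v_\lambda+k:k\in K(H,G)\},\qquad Y_n=\{\iota v_\lambda+k:k\in K(H,G\oplus H')\}.$$

Let $P$ be the projection of $G$ onto $\big(\sum_ie_i\otimes e_i\big)\otimes\ell^2$. Cauchy–Schwarz gives $\|Pv_\lambda\|\le n^{-1/2}\|\lambda\|$. Since $PG$ is infinite-dimensional, there is a unitary $W:G\to G\oplus H'$ that agrees with $\iota$ on $(1-P)G$. Define a linear bijection $T:X_n\to Y_n$ by
$$T(v_\lambda+k)=\iota v_\lambda+Wk.$$
The essential norm of $x=v_\lambda+k$ is $\|\lambda\|$, so
$$\|Tx-Wx\|=\|(\iota-W)Pv_\lambda\|\le2n^{-1/2}\|x\|.$$
This proves the distance estimate.

Suppose that $\Lambda:L(X_n)\to L(Y_n)$ is an $\varepsilon$-isometry. The algebra $L(X_n)=M_{n+1}(A)$ is unital; put $u=\Lambda(1)$. Since $a=\{1,\{1,a,1\},1\}$, Proposition 1 gives
$$b\approx uu^*bu^*u\qquad(b\in L(Y_n)).$$
The algebra $L(Y_n)$ acts on $G\oplus H'\oplus H$ and contains the compact operators. Each of its elements has compact restriction to $H'$. Let $b_j$ be the rank-one projections onto an orthonormal sequence in $H'$. Then $\|b_ju^*\|\to0$, which is a contradiction for small $\varepsilon$.

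Finally, $U=\hat A$ for $X_n$. By Theorem C, a surjective isometry $X_n\to Y_n$ would extend to the linking algebras, so none exists.

## 9. Proof of Corollary D

**(1)** Choose a split map $S\approx T^{**}$. Let $\kappa:X^{**}\to X$ be the canonical projection. It is the restriction of a \*-homomorphism $L_w(X)^{**}\to L_w(X)$. The map $G=\kappa S^{-1}|_Y$ preserves $\{\cdot,\cdot,\cdot\}$ and satisfies $G\approx T^{-1}$, so it is bijective.

Iterating $y\mapsto yy^*y$ gives $\|Gy\|^{3^n}\le\|G\|\|y\|^{3^n}$ for all $n$. So $G$ is contractive, and the same argument applies to $G^{-1}$. Thus $G^{-1}$ is a surjective isometry with $G^{-1}\approx T$.

**(2)** As in [S], use the elements $e_{21}\otimes x$, $e_{11}\otimes y$ and $e_{12}\otimes w$. Proposition 1 for $\mathrm{id}_{M_2}\otimes T$ gives
$$T(xy^*w)\approx Tx(Ty)^*Tw.$$
By (11) and (12), $V(T)=\emptyset$. For W\*-modules, the isometry $S\approx T$ from Theorem A satisfies the same estimate, so $V(S)=\emptyset$. By Theorem C, $S$ is a ternary isomorphism, and hence a complete isometry.

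**(3)** We use the following theorem [CSSWW, Theorem 4.3]. If two C\*-algebras on the same Hilbert space have unit balls at Hausdorff distance less than $1/420000$, and one of them is separable and nuclear, then they are \*-isomorphic.

Let $T:A\to B$ be an $\varepsilon$-isometry, with $A$ separable and nuclear. Theorem B gives a twist $V$ and a ternary isomorphism
$$S:M=(1-z_V)A^{**}\oplus(z_VA^{**})^{op}\longrightarrow B^{**},\qquad S\approx T^{**}.$$
Commutators in $A$ lie in the ideal with spectrum $U$. So the product $a\cdot b=ab-z_V[a,b]$ of $M$ leaves $A$ invariant. The C\*-algebra $A_1=(A,\cdot)$ is Jordan \*-isomorphic to $A$. It is separable, and it is nuclear because its bidual $M$ is injective.

We finish as in [RR]. The map $\theta=S(1)^*S$ is a \*-isomorphism $M\to B^{**}$, and
$$\theta(a^*\cdot b)=S(a)^*S(b)\approx T(a)^*T(b)\qquad(a,b\in A_1).$$
Every contraction in a C\*-algebra has the form $a^*b$ for contractions $a$ and $b$. Applying this in both $A_1$ and $B$ shows that the unit balls of $\theta(A_1)$ and $B$ are at Hausdorff distance $O(\varepsilon)$. Hence $A_1\cong B$. ∎
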